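\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CI}{\operatorname{CI}}
\newcommand{\Ing}{\square}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Conditional independence of four quantum systems]{Ingleton Inequalities and Conditional Independence of Four Quantum Systems}
\author{Claude}
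\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditional independence structure of a multipartite state records which of its conditional mutual informations vanish. For four finite random variables, the possible structures were determined by Mat\'u\v{s}. Here we solve the same problem for four quantum systems of arbitrary finite dimension: the structures that occur are exactly the $18\,478$ classical ones. In particular, every classical inference rule for conditional independence among four systems is valid for quantum states. The proof extends all conditional Ingleton inequalities to the von Neumann entropy. Its main step is a quantum version of the 1997 conditional inequality of Zhang and Yeung, whose classical proof glues two overlapping marginals. We also obtain a four-party inequality that goes beyond strong subadditivity and weak monotonicity while assuming only one vanishing conditional mutual information. Some open problems are collected at the end.
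\end{abstract}

\maketitle

\section{Introduction}

Two subjects meet in this paper, and we describe each before stating the results.

\subsection*{Conditional independence.}
Toss two fair coins $C$ and $D$. Let $A$ record whether both show heads, and $B$ whether both show tails. Once you have seen either coin, one of $A$ and $B$ is certain. So $A$ and $B$ are independent given $C$, and also given $D$. The coins are independent of each other, and yet $A$ and $B$ are correlated.

Now try to change the example so that $C$ and $D$ are also independent given $A$. This is impossible, whatever the number of outcomes: for finite random variables,
\begin{equation}\label{rule}
A\ci B|C,\quad A\ci B|D,\quad C\ci D,\quad C\ci D|A\qquad\Longrightarrow\qquad A\ci B .
\end{equation}
This rule does not follow from the nonnegativity of conditional mutual information. Finding all such rules amounts to finding all patterns of conditional independence that can occur. For four variables this was done in three papers by Mat\'u\v{s}, the first written with Studen\'y~\cite{MS,M2,M3}. There are $18\,478$ patterns~\cite{Studeny}.

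Two quantum systems are called conditionally independent given a third if their conditional mutual information vanishes. By strong subadditivity~\cite{LR}, this notion obeys the semigraphoid axioms~\cite{LP}. Lauritzen and Zwiernik recently proved the intersection axiom for states of full rank~\cite{LZ}. The patterns of \emph{unconditional} independence among four quantum systems were determined in~\cite{HHRR}. To our knowledge the conditional patterns have remained undetermined, and it was not known whether~\eqref{rule} holds for quantum states.

\subsection*{Constrained entropy inequalities.}
Rule~\eqref{rule} follows from the first non-Shannon inequality to be discovered. Zhang and Yeung~\cite{ZY97} proved that random variables with $I(C:D)=I(C:D|A)=0$ satisfy
\begin{equation}\label{zy97}
I(A:B)\le I(A:B|C)+I(A:B|D).
\end{equation}
This is a conditional form of Ingleton's inequality. Four more such forms are due to Mat\'u\v{s}~\cite{M3}, Kaced and Romashchenko~\cite{KR}, and Studen\'y~\cite{Studeny}. Studen\'y showed that the five together yield the classification for four variables. Boege~\cite{Boege} showed that no further one exists, apart from those implied by the Shannon inequalities.

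For the von Neumann entropy, Pippenger~\cite{Pip} asked whether there are linear inequalities beyond strong subadditivity and weak monotonicity. Linden and Winter~\cite{LW} found one that holds when three conditional mutual informations vanish. Cadney, Linden and Winter~\cite{CLW} found infinitely many that need only $I(A:C|B)=I(B:C|A)=0$; see also~\cite{Majenz}. They speculated that every balanced classical inequality holds for quantum states. Fanizza~\cite{Fanizza} and Sun~\cite{Sun} have now refuted this for five parties. For four parties the question is open, even for the unconstrained inequality of~\cite{ZY98}.

The obstacle is a marginal problem. The classical proofs of~\eqref{zy97} and of its unconstrained relative replace $p(abcd)$ by $p(abc)\,p(abd)/p(ab)$. This keeps the marginals on $ABC$ and $ABD$ and makes $C$ and $D$ independent given $AB$. Two overlapping quantum marginals need not have such an extension.

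\subsection{Contributions and structure of the paper.}
Section~\ref{structures} states the problem and the two main results. Theorem~\ref{main} says that four quantum systems have exactly the conditional independence structures of four random variables. Theorem~\ref{five} says that all five conditional Ingleton inequalities hold for the von Neumann entropy.

Section~\ref{markov} proves four of the five from the structure theorem for quantum Markov chains~\cite{HJPW}. Two of them use the argument of~\cite{LW,CLW}, and we claim no novelty for those two.

Section~\ref{zysection} proves the remaining inequality~\eqref{zy97}. The argument does not construct any joint extension of the two marginals.

Section~\ref{classification} derives the classification and explains why it stops at four systems.

Section~\ref{single} shows that one constraint, in place of the two or three used in~\cite{LW,CLW}, already gives an inequality that excludes both exceptional rays of Linden and Winter. We do not obtain an unconstrained inequality. That question is among the open problems of Section~\ref{open}.

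\subsection{Notation and conventions.}
Hilbert spaces are finite-dimensional and logarithms are natural. We write $S(X)$ for the von Neumann entropy of the marginal $\rho_X$, and
\[
S(X|Y)=S(XY)-S(Y),\qquad I(X:Y|Z)=S(XZ)+S(YZ)-S(XYZ)-S(Z).
\]
The relative entropy is $S(\tau\|\sigma)=\Tr\tau(\log\tau-\log\sigma)$. A probability distribution is identified with a diagonal state.

We use the following standard facts freely. The quantity $I(X:Y|Z)$ is nonnegative, obeys the chain rule, and does not increase under a channel on $X$ or on $Y$. Relative entropy does not increase under a partial trace. Weak monotonicity states that $I(X:Y)+I(X:Z)\le 2S(X)$. If $K$ is classical, then $S(K|X)\ge0$.

\section{Conditional independence structures}\label{structures}

\begin{defn}
An \emph{elementary statement} has the form $X\ci Y|K$, where $X$ and $Y$ are distinct single systems and $K$ is a possibly empty set of other systems. It holds in a state $\rho$ if $I(X:Y|K)=0$. The \emph{conditional independence structure} $\CI(\rho)$ is the set of elementary statements that hold in $\rho$.
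\end{defn}

We identify $X\ci Y|K$ with $Y\ci X|K$, so four systems give $24$ elementary statements. A conditional mutual information between groups of systems is a sum of elementary ones. Hence $\CI(\rho)$ also determines all independences between groups. If each party holds its share of two independent states, then entropies add, and
\begin{equation}\label{product}
\CI(\rho\otimes\sigma)=\CI(\rho)\cap\CI(\sigma).
\end{equation}

\begin{prob}
Which sets of elementary statements are of the form $\CI(\rho)$ for a state $\rho$ of four quantum systems?
\end{prob}

\begin{thm}\label{main}
For every state $\rho_{ABCD}$ there is a distribution $P$ of four finite random variables with $\CI(P)=\CI(\rho)$.
\end{thm}

Every distribution is itself a state, so the theorem answers the problem completely.

The proof is organized around the \emph{Ingleton expression}
\[
\Ing=S(AB)+S(AC)+S(AD)+S(BC)+S(BD)-S(A)-S(B)-S(CD)-S(ABC)-S(ABD).
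\]
It is invariant under $A\leftrightarrow B$ and under $C\leftrightarrow D$. By \emph{the symmetries} we mean the group generated by these two swaps. Permuting the four systems arbitrarily gives six different Ingleton expressions. Expanding into entropies verifies the following identities from~\cite{MS}:
\begin{align}
\Ing&=I(A:B|C)+I(A:B|D)+I(C:D)-I(A:B)\label{m1}\\
&=I(A:B|D)+I(A:C|B)+I(C:D)-I(A:C)\label{m2}\\
&=I(C:D|A)+I(A:C|B)+I(A:B|D)-I(A:C|D)\label{m3}\\
&=I(C:D|A)+I(C:D|B)+I(A:B|CD)-I(C:D|AB)\label{m4}\\
&=I(C:D|A)+I(A:C|B)+I(A:B|CD)-I(A:C|BD).\label{m5}
\end{align}

\begin{ex}\label{coins}
For the two coins of the introduction, \eqref{m1} gives $\Ing=-I(A:B)<0$. So $\Ing\ge0$ needs some hypothesis even for classical states.
\end{ex}

\begin{thm}\label{five}
A quantum state $\rho_{ABCD}$ satisfies $\Ing\ge0$ under each of the following hypotheses:
\begin{enumerate}[label=\textup{(\alph*)}]
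\item $C\ci D$ and $C\ci D|A$;
\item $C\ci D|A$ and $B\ci D|A$;
\item $A\ci C|B$ and $A\ci D|B$;
\item $A\ci C|B$ and $B\ci C|A$;
\item $A\ci B|C$ and $A\ci C|B$.
\end{enumerate}
\end{thm}

\section{Markov decompositions and four of the inequalities}\label{markov}

We use the following theorem of Hayden, Jozsa, Petz and Winter.

\begin{prop}[\cite{HJPW}]\label{hjpw}
If $I(X:Y|Z)=0$, then the support of $\rho_Z$ has an orthogonal decomposition $\bigoplus_j L_j\otimes R_j$ such that
\[
\rho_{XZY}=\bigoplus_j p_j\,\rho^j_{XL_j}\otimes\rho^j_{R_jY},
\]
where the $p_j>0$ are probabilities and the $\rho^j$ are states.
\end{prop}

When applying it, we restrict $\Hil_Z$ to the support of $\rho_Z$. The projections $\Pi_j$ onto the summands then form a measurement on $Z$, whose outcome we call $J$. Given $J$, the systems $X$ and $Y$ are in a product state.

\subsection{Two statements with the same condition}

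\begin{lem}\label{replace}
Suppose that $\rho_{XZYY'}$ satisfies $I(X:Y|Z)=I(X:Y'|Z)=0$. Then there are a measurement on $Z$, with outcome $J$, and states $\alpha_j$ on $\Hil_X$ with the following property. If we measure $J$ and prepare a new system $\tilde X$ in the state $\alpha_J$, then the pairs $\tilde XJ$, $\tilde XY$, $\tilde XY'$ are in the same states as $XJ$, $XY$, $XY'$, respectively.
\end{lem}

\begin{proof}
Let $\Hil_G=\Hil_Y\oplus\Hil_{Y'}$ and $\omega_{XZG}=\frac12\rho_{XZY}\oplus\frac12\rho_{XZY'}$. Then
\[
I(X:G|Z)_\omega=\tfrac12I(X:Y|Z)_\rho+\tfrac12I(X:Y'|Z)_\rho=0.
\]
Proposition~\ref{hjpw} gives projections $\Pi_j$ on $Z$ and states $\alpha_j$ with $\Tr_Z(\Pi_j\omega)=\alpha_j\otimes\Tr_Z(\Pi_j\omega_{ZG})$. Restricting $G$ to its first summand yields
\[
\Tr_Z(\Pi_j\rho_{XZY})=\alpha_j\otimes\Tr_Z(\Pi_j\rho_{ZY})\qquad\text{for all }j.
\]
This says that $XJY$ and $\tilde XJY$ are in the same state. The second summand gives the same conclusion for $Y'$.
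\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}\textup{(b)}]
Apply the lemma with $(X,Z,Y,Y')=(D,A,B,C)$. The system $\tilde D$ is the output of a channel on $A$, so
\[
I(A:B|C)\ge I(\tilde D:B|C)=I(\tilde D:BC)-I(\tilde D:C)\ge I(B:D)-I(C:D).
\]
After both swaps, \eqref{m2} reads $\Ing=I(A:B|C)+I(B:D|A)+I(C:D)-I(B:D)$. Hence $\Ing\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}\textup{(c)}]
The hypotheses give $I(A:B|X)=I(A:B)-I(A:X)$ for $X=C,D$. By~\eqref{m1},
\[
\Ing=I(A:B)-\big[I(A:C)+I(A:D)-I(C:D)\big].
\]
Apply the lemma with $(X,Z,Y,Y')=(A,B,C,D)$. The bracket is unchanged when $A$ is replaced by $\tilde A$, so it equals $I(\tilde A:CD)-I(C:D|\tilde A)$. Since $\tilde A$ is prepared from $J$ alone,
\[
I(\tilde A:CD)\le I(\tilde A:JCD)=I(\tilde A:J)=I(A:J)\le I(A:B).\qedhere
\]
\end{proof}

\subsection{Two statements about the same three systems}

The next lemma is contained in the proof of~\cite[Thm.~1]{LW}. We include a short argument.

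\begin{lem}[\cite{LW}]\label{common}
If $I(X:Y|Z)=I(X:Z|Y)=0$, then there are measurements on $Y$ and on $Z$ whose outcomes agree with probability one, and whose common outcome $K$ satisfies $I(X:K)=I(X:Y)$.
\end{lem}

\begin{proof}
The hypotheses give $I(X:Y)=I(X:YZ)=I(X:Z)$. In the decomposition of Proposition~\ref{hjpw},
\[
I(X:Y)\le I(X:JY)=I(X:J),\qquad I(X:Z)=I(X:J)+\sum_jp_j\,I(X:L_j)_{\rho^j}.
\]
Hence $I(X:J)=I(X:Y)$, and every $\rho^j_{XL_j}$ is a product state. With $\alpha_j=\rho^j_X$ we obtain $\Pi_j\rho_{XYZ}=\alpha_j\otimes\Pi_j\rho_{YZ}$.

Exchanging $Y$ and $Z$ gives a projective measurement $(\Pi'_i)$ on $Y$ and states $\beta_i$ with $\Pi'_i\rho_{XYZ}=\beta_i\otimes\Pi'_i\rho_{YZ}$. The two measurements commute, so
\[
\alpha_j\otimes\Pi'_i\Pi_j\rho_{YZ}=\Pi'_i\Pi_j\rho_{XYZ}=\beta_i\otimes\Pi'_i\Pi_j\rho_{YZ}.
\]
Thus $\alpha_j=\beta_i$ whenever the pair $(i,j)$ has positive probability. Relabel the outcome $j$ by the matrix $\alpha_j$ and the outcome $i$ by the matrix $\beta_i$. The new outcomes agree, and
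\[
I(X:K)=S(X)-\sum_jp_jS(\alpha_j)=I(X:J)=I(X:Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}\textup{(d)}]
Take $(X,Y,Z)=(C,A,B)$. Both $A$ and $B$ yield $K$, so $I(A:B|D)\ge S(K|D)\ge I(C:K|D)$. By~\eqref{m2},
\[
\Ing\ge I(C:K|D)+I(C:D)-I(C:K)=I(C:D|K)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}\textup{(e)}]
Take $(X,Y,Z)=(A,B,C)$. Reading $K$ from $B$ gives $I(A:B|D)\ge I(A:K|D)$. Reading it from $C$ gives $I(C:D)\ge I(K:D)$. By~\eqref{m1},
\[
\Ing\ge I(A:K|D)+I(K:D)-I(A:K)=I(K:D|A)\ge0.\qedhere
\]
\end{proof}

\section{The conditional Zhang--Yeung inequality}\label{zysection}

Hypothesis (a) says nothing about $B$. The three systems that occur in each of the terms $I(A:B|C)$ and $I(A:B|D)$ therefore need not form a Markov chain in any order. We first treat a classical register $J$ in place of $A$, and then reduce the general case to this one.

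The idea is to estimate the state of $B$ given $J$ twice, once from $C$ and once from $D$. The two conditional mutual informations bound the errors of these estimates. Each estimate comes from a fixed linear map, so independence of $C$ and $D$ makes the estimates uncorrelated as functions of $J$.

\subsection{Two estimates from pinching}

Let $\sigma>0$ have $v(\sigma)$ distinct eigenvalues, with spectral projections $E_\lambda$. The pinching map is $\Pin_\sigma(W)=\sum_\lambda E_\lambda WE_\lambda$. It is a channel, its output commutes with $\sigma$, and $\Tr\sigma\Pin_\sigma(W)=\Tr\sigma W$. For $W\ge0$ it satisfies $W\le v(\sigma)\Pin_\sigma(W)$~\cite{Hayashi}. As the logarithm is operator monotone,
\begin{equation}\label{pinch}
\log\Pin_\sigma(W)\ge\log W-\log v(\sigma)\qquad\text{for }W>0.
\end{equation}

The first estimate uses the pinched recovery map of Sutter, Tomamichel and Harrow~\cite{STH}, and follows their argument.

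\begin{lem}\label{recover}
Let $\sigma_{BC}>0$ be a state. There is a channel $\mathcal N$ from $C$ to $B$ with $\mathcal N(\sigma_C)=\sigma_B$ such that every state $\tau_{BC}>0$ satisfies $\mathcal N(\tau_C)>0$ and
\[
S\big(\tau_B\|\mathcal N(\tau_C)\big)\le S(\tau_{BC}\|\sigma_{BC})-S(\tau_C\|\sigma_C)+\log\big(v(\sigma_{BC})\,v(\sigma_C)\big).
\]
\end{lem}

\begin{proof}
For an operator $W$ on $C$, put
\[
\mathcal T(W)=\sigma_C^{-1/2}\,\Pin_{\sigma_C}(W)\,\sigma_C^{-1/2},\qquad
\mathcal R(W)=\sigma_{BC}^{1/2}\,\Pin_{\sigma_{BC}}\big(1_B\otimes\mathcal T(W)\big)\,\sigma_{BC}^{1/2}.
\]
The map $\mathcal R$ is completely positive, and $\Tr\mathcal R(W)=\Tr\sigma_C\mathcal T(W)=\Tr W$. It preserves positive definiteness, and $\mathcal R(\sigma_C)=\sigma_{BC}$.

In each of the two definitions, the three factors commute. Two applications of~\eqref{pinch} therefore give
\begin{align*}
\log\mathcal R(\tau_C)&\ge\log\sigma_{BC}+\log\mathcal T(\tau_C)-\log v(\sigma_{BC})\\
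&\ge\log\sigma_{BC}-\log\sigma_C+\log\tau_C-\log\big(v(\sigma_{BC})\,v(\sigma_C)\big).
\end{align*}
Taking expectations in $\tau_{BC}$ bounds $S(\tau_{BC}\|\mathcal R(\tau_C))$ by the right-hand side of the claim. Now set $\mathcal N=\Tr_C\circ\mathcal R$ and use monotonicity of the relative entropy.
\end{proof}

\begin{lem}\label{combine}
For positive definite states $\tau,\gamma,\delta,\sigma$ on one Hilbert space,
\[
S(\tau\|\gamma)+S(\tau\|\delta)-S(\tau\|\sigma)\ge-\log\Tr\big[\gamma\,\sigma^{-1}\Pin_\sigma(\delta)\big]-\log v(\sigma).
\]
\end{lem}

\begin{proof}
The operator $W=\sigma^{-1}\Pin_\sigma(\delta)$ is positive definite. By~\eqref{pinch}, $\log W\ge\log\delta-\log\sigma-\log v(\sigma)$. So the left-hand side is at least
\[
\Tr\tau(\log\tau-\log\gamma-\log W)-\log v(\sigma).
\]
Let $z=\Tr e^{\log\gamma+\log W}$. The trace in the last display equals $S(\tau\|z^{-1}e^{\log\gamma+\log W})-\log z$, which is at least $-\log z$. Finally, the Golden--Thompson inequality $\Tr e^{U+V}\le\Tr e^Ue^V$ for Hermitian $U,V$ gives $z\le\Tr\gamma W$.
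\end{proof}

\subsection{A classical register in place of $A$}

\begin{prop}\label{classicalJ}
Let $\sigma_{JBCD}=\sum_jp_j\proj j\otimes\sigma^j_{BCD}$, and suppose that
\begin{equation}\label{orth}
\sum_jp_j\,\sigma^j_C\otimes\sigma^j_D=\sigma_C\otimes\sigma_D .
\end{equation}
Then $I(J:B)\le I(J:B|C)+I(J:B|D)$.
\end{prop}

\begin{proof}
Local channels preserve~\eqref{orth}. Applying a slightly depolarizing channel to each of $B$, $C$, $D$ makes every $\sigma^j$ positive definite. By continuity of the entropy, we may assume this from the start. Put
\[
\Phi(\sigma)=I(J:B|C)+I(J:B|D)-I(J:B).
\]

Let $\mathcal N$ and $\mathcal N'$ be the channels that Lemma~\ref{recover} assigns to $\sigma_{BC}$ and $\sigma_{BD}$. Set $\gamma_j=\mathcal N(\sigma^j_C)$ and $\delta_j=\mathcal N'(\sigma^j_D)$. The channels do not depend on $j$, so applying $\mathcal N\otimes\mathcal N'$ to~\eqref{orth} gives
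\[
\sum_jp_j\,\gamma_j\otimes\delta_j=\sigma_B\otimes\sigma_B.
\]
The positive number $t_j=\Tr[\gamma_j\,\sigma_B^{-1}\Pin_{\sigma_B}(\delta_j)]$ is a fixed linear function of $\gamma_j\otimes\delta_j$. Hence
\begin{equation}\label{one}
\sum_jp_jt_j=\Tr\big[\sigma_B\,\sigma_B^{-1}\Pin_{\sigma_B}(\sigma_B)\big]=1.
\end{equation}

For every $X\subseteq\{B,C,D\}$ we have $I(J:X)=\sum_jp_jS(\sigma^j_X\|\sigma_X)$. Also $I(J:B|C)=I(J:BC)-I(J:C)$. Averaging Lemma~\ref{recover} over $\tau=\sigma^j$ therefore gives
\begin{align*}
I(J:B|C)&\ge\sum_jp_jS(\sigma^j_B\|\gamma_j)-\log\big(v(\sigma_{BC})\,v(\sigma_C)\big),\\
I(J:B|D)&\ge\sum_jp_jS(\sigma^j_B\|\delta_j)-\log\big(v(\sigma_{BD})\,v(\sigma_D)\big).
\end{align*}
Add these, subtract $I(J:B)$, and apply Lemma~\ref{combine} for each $j$. With $X$ ranging over $B$, $C$, $D$, $BC$, $BD$, we obtain
\begin{equation}\label{almost}
\Phi(\sigma)\ge-\sum_jp_j\log t_j-\sum_X\log v(\sigma_X)\ge-\sum_X\log v(\sigma_X).
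\end{equation}
The last step uses~\eqref{one} and concavity of the logarithm.

The state $\sigma^{\otimes m}$ satisfies the same hypotheses, and $\Phi(\sigma^{\otimes m})=m\,\Phi(\sigma)$. Moreover $v(\sigma_X^{\otimes m})\le(m+1)^{\dim\Hil_X}$. So~\eqref{almost} gives
\[
\Phi(\sigma)\ge-\frac{\log(m+1)}{m}\sum_X\dim\Hil_X .
\]
Letting $m\to\infty$ proves $\Phi(\sigma)\ge0$.
\end{proof}

\subsection{The general case}\label{split}

Assume for now only that $I(C:D|A)=0$. Proposition~\ref{hjpw} gives
\[
\rho_{CAD}=\bigoplus_jp_j\,\rho^j_{CL_j}\otimes\rho^j_{R_jD}.
\]
The full state $\rho_{ABCD}$ need not be block diagonal in $j$, so measuring $j$ could lower $I(A:B)$. We copy the label coherently instead. Put $\Hil_L=\bigoplus_jL_j$ and $\Hil_R=\bigoplus_jR_j$, and apply to $A$ the isometry
\[
\ell\otimes r\;\longmapsto\;|j\rangle_J\otimes|j\rangle_{J'}\otimes\ell\otimes r\qquad(\ell\in L_j,\ r\in R_j).
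\]
Write $M=J'R$. An isometry changes no entropy, so we identify $A$ with $JLM$. In every marginal that omits $J'$, the register $J$ is classical. The state of all systems other than $B$ is
\begin{equation}\label{splitstate}
\sum_jp_j\,\proj j_J\otimes\proj j_{J'}\otimes\rho^j_{CL}\otimes\rho^j_{RD}.
\end{equation}
In particular,
\begin{equation}\label{splitci}
I(M:C|JL)=0,\qquad I(L:D|J)=0,\qquad\rho_{CD}=\sum_jp_j\,\rho^j_C\otimes\rho^j_D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{five}\textup{(a)}]
The first two relations in~\eqref{splitci} give
\begin{align*}
I(M:B|JLC)&=I(M:BC|JL)\ge I(M:B|JL),\\
I(L:B|JD)&=I(L:BD|J)\ge I(L:B|J).
\end{align*}
Expand $I(JLM:B|C)$ and $I(JLM:B|D)$ by the chain rule, and drop one nonnegative term from each. This yields
\begin{align*}
I(A:B|C)&\ge I(J:B|C)+I(M:B|JL),\\
I(A:B|D)&\ge I(J:B|D)+I(L:B|J).
\end{align*}
Since $C\ci D$, the third relation in~\eqref{splitci} shows that the marginal on $JBCD$ satisfies~\eqref{orth}. Adding the two bounds and using Proposition~\ref{classicalJ}, we get
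\[
I(A:B|C)+I(A:B|D)\ge I(J:B)+I(L:B|J)+I(M:B|JL)=I(A:B).
\]
By~\eqref{m1}, this is $\Ing\ge0$.
\end{proof}

Theorem~\ref{five} is now proved. In particular, \eqref{rule} and~\eqref{zy97} hold for quantum states.

\section{The classification for four systems}\label{classification}

The passage from Theorem~\ref{five} to Theorem~\ref{main} follows the classical route of~\cite{MS,M3,Studeny}. We give it in full, so that it is clear that no further property of classical entropy is required of $\rho$. We quote two results.

\begin{prop}[\cite{MS}, see also \cite{HRSV}]\label{cone}
Let $h$ be a monotone submodular function on the subsets of a four-element set, with $h(\emptyset)=0$. If all six Ingleton expressions of $h$ are nonnegative, then $h$ is a finite nonnegative combination of entropy functions of finite random variables.
\end{prop}

\begin{prop}[\cite{Boege}]\label{boege}
There is a distribution of four bits that satisfies $C\ci D$, $A\ci C|B$, $B\ci D|A$ and $A\ci B|CD$, and has $\Ing<0$.
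\end{prop}

\subsection{States with $\Ing<0$}

If $\Ing<0$, then the subtracted term in each of~\eqref{m1}--\eqref{m5} is positive, and so are its images under the symmetries. This excludes $1+4+4+1+4=14$ statements. Hence
\begin{equation}\label{inV}
\Ing<0\quad\Longrightarrow\quad\CI(\rho)\subseteq\cV,
\end{equation}
where $\cV$ consists of the other ten:
\[
\begin{array}{llll}
A\ci B|C,&A\ci C|B,&B\ci C|A,\\
A\ci B|D,&A\ci D|B,&B\ci D|A,\\
C\ci D,&C\ci D|B,&C\ci D|A,&\qquad A\ci B|CD.
\end{array}
\]

\begin{lem}\label{maximal}
If a quantum state has $\Ing<0$, then up to the symmetries $\CI(\rho)$ is contained in one of the sets
\begin{align*}
\cS_1&=\{A\ci B|CD,\ \ A\ci B|C,\ \ A\ci B|D,\ \ C\ci D\},\\
\cS_2&=\{A\ci B|CD,\ \ A\ci B|C,\ \ A\ci B|D,\ \ C\ci D|A,\ \ C\ci D|B\},\\
\cS_3&=\{A\ci B|CD,\ \ A\ci B|C,\ \ B\ci D|A,\ \ C\ci D\},\\
\cS_4&=\{A\ci B|CD,\ \ A\ci B|C,\ \ B\ci D|A,\ \ C\ci D|B\},\\
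\cS_5&=\{A\ci B|CD,\ \ A\ci C|B,\ \ B\ci D|A,\ \ C\ci D\}.
\end{align*}
\end{lem}

\begin{proof}
We have $\CI(\rho)\subseteq\cV$. Theorem~\ref{five} and the symmetries impose three restrictions:
\begin{itemize}
\item by (d) and (e), at most one statement holds in each of the first two rows of $\cV$;
\item by (b) and (c), at most one statement conditioned on $A$ holds, and at most one conditioned on $B$;
\item by (a), $C\ci D$ excludes both $C\ci D|A$ and $C\ci D|B$.
\end{itemize}
Call the statements $A\ci C|B$, $B\ci C|A$, $A\ci D|B$, $B\ci D|A$ \emph{mixed}. The symmetries permute them transitively.

If no mixed statement holds, then $\CI(\rho)$ lies in $\cS_1$ or in $\cS_2$, according to whether $C\ci D$ holds. Otherwise we may assume $B\ci D|A$. This excludes $A\ci B|D$, $A\ci D|B$, $B\ci C|A$ and $C\ci D|A$. If $A\ci C|B$ fails, then $\CI(\rho)$ lies in $\cS_3$ or in $\cS_4$. If it holds, then it excludes $A\ci B|C$ and $C\ci D|B$, and $\CI(\rho)\subseteq\cS_5$.
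\end{proof}

\subsection{Classical realizations}

The next two lemmas concern only random variables and belong to the known classical theory~\cite{MS,M3,Studeny,Boege}.

\begin{lem}\label{examples}
For each $i=1,\dots,5$ there is a distribution $P_i$ with $\Ing<0$ and $\cS_i\subseteq\CI(P_i)\subseteq\cV$.
\end{lem}

\begin{proof}
By~\eqref{inV}, the last inclusion follows from $\Ing<0$. The distribution $P_5$ is that of Proposition~\ref{boege}. The other four are given by the following table, in which $P_1$ is Example~\ref{coins}.
\[
\begin{array}{r|ccccccc}
ABCD&0000&0001&0010&0011&0100&0101&1011\\\hline
4P_1&0&1&1&0&1&0&1\\
12P_2&1&2&2&1&3&0&3\\
8P_3&0&1&2&0&2&1&2\\
7P_4&1&1&1&0&2&1&1
\end{array}
\]
On these seven strings, $C=0$ forces $A=0$ and $C=1$ forces $B=0$. So $A\ci B|C$ and $A\ci B|CD$ hold in every row. For $P_1$ and $P_2$ the same is true with $D$ in place of $C$, which gives $A\ci B|D$. Furthermore, $A=1$ determines the whole string and $B=1$ determines $C$. The remaining conditional statements therefore need checking only at $A=0$ or $B=0$.

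We write the weights of two bits as $(w_{00},w_{01},w_{10},w_{11})$. The bits are independent exactly when $w_{00}w_{11}=w_{01}w_{10}$.
\begin{itemize}
\item In $P_1$, the pair $CD$ is uniform and $AB$ has weights $(2,1,1,0)$. So $\Ing=-I(A:B)<0$ by~\eqref{m1}.
\item In $P_2$, the pair $CD$ has weights $(4,2,2,1)$ at $A=0$, weights $(1,2,2,4)$ at $B=0$, and weights $(1,2,2,1)$ at $A=B=0$. So $\Ing=-I(C:D|AB)<0$ by~\eqref{m4}.
\item In $P_3$, the pair $CD$ is uniform. The pair $BD$ has weights $(2,1,2,1)$ at $A=0$ and $(2,3,2,1)$ overall. So $\Ing=-I(B:D)<0$ by~\eqref{m2} after both swaps.
\item In $P_4$, the pair $CD$ is uniform at $B=0$. The pair $BD$ has weights $(2,1,2,1)$ at $A=0$ and $(1,1,2,1)$ at $C=0$. So $\Ing=-I(B:D|C)<0$ by~\eqref{m3} after both swaps.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{breakers}
For each $s\in\cV$ there is a distribution $Q_s$ with $\CI(Q_s)\cap\cV=\cV\setminus\{s\}$.
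\end{lem}

\begin{proof}
Let $x,y,z$ be independent fair bits, added modulo $2$. Up to the symmetries there are five cases.
\[
\begin{array}{l|l|l}
s&(A,B,C,D)&\text{why the other nine statements hold}\\\hline
C\ci D&(x,x,x,x)&\text{each conditions on }x\\
A\ci B|C&(x,x,0,x)&\text{each conditions on $x$ or has a constant argument}\\
A\ci C|B&(x,0,x,0)&\text{each has a constant argument}\\
C\ci D|A&(x+y,0,x,y)&\text{each has a constant argument or is a pairwise independence}\\
A\ci B|CD&(x+y+z,x,y,z)&\text{each involves at most three variables}
\end{array}
\]
In every row, the conditional mutual information belonging to $s$ equals $\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We distinguish two cases.

\smallskip
\textbf{Case 1:} all six Ingleton expressions of $\rho$ are nonnegative. For a set $X$ of systems, put $h(X)=S(X)+\sum_{Y\in X}S(Y)$. The added terms cancel in every conditional mutual information and in every Ingleton expression. So $h$ is submodular. It is monotone by the Araki--Lieb inequality $S(XY)\ge S(X)-S(Y)$.

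By Proposition~\ref{cone}, $h=\sum_r\lambda_rh_r$, where $\lambda_r>0$ and $h_r$ is the entropy function of a distribution $P^{(r)}$. A conditional mutual information vanishes for $h$ exactly when it vanishes for every $h_r$. By~\eqref{product}, the distribution $P=\bigotimes_rP^{(r)}$ has $\CI(P)=\CI(\rho)$. (If $h=0$, take four constants.)

\smallskip
\textbf{Case 2:} some Ingleton expression is negative. After renaming the systems, we have $\Ing<0$ and, by Lemma~\ref{maximal}, $\CI(\rho)\subseteq\cS_i$ for some $i$. Put
\[
P=P_i\otimes\bigotimes_{s\in\cV\setminus\CI(\rho)}Q_s .
\]
Every statement of $\CI(\rho)$ holds in every factor. A statement outside $\cV$ fails in $P_i$, and a statement $s\in\cV\setminus\CI(\rho)$ fails in $Q_s$. By~\eqref{product}, $\CI(P)=\CI(\rho)$.
\end{proof}

\begin{cor}
For four systems:
\begin{enumerate}
\item quantum states have exactly $18\,478$ conditional independence structures;
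\item an implication between conditional independence statements holds for all quantum states if and only if it holds for all finite random variables;
\item a set of such statements implies $\Ing\ge0$ for all quantum states if and only if it does so for all finite random variables.
\end{enumerate}
\end{cor}

\begin{proof}
The first two claims follow from Theorem~\ref{main} and the classical count~\cite{M3,Studeny}. For the third, suppose that a quantum state satisfies the given statements and has $\Ing<0$. By Lemmas~\ref{maximal} and~\ref{examples}, the image of some $P_i$ under a symmetry does the same. The converse direction is trivial.
\end{proof}

\begin{rem}
The number four in Theorem~\ref{main} cannot be increased. This follows from the purification argument that Fanizza~\cite{Fanizza} applies to entropy inequalities.

Let $F$ purify $P_1$. If $\{X\},\{Y\},K,K'$ partition $\{A,B,C,D\}$, then purity gives $I(X:Y|KF)=I(X:Y|K')$. So the five-party state satisfies
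\[
A\ci B|F,\qquad A\ci B|CF,\qquad A\ci B|DF,\qquad C\ci D|ABF,
\]
but not $A\ci B|CDF$. For random variables, the four displayed statements imply $A\ci B|CDF$. To see this, condition on a value of $F$, and apply Theorem~\ref{five}(a) and~\eqref{m4} with the pairs $(A,B)$ and $(C,D)$ exchanged.
\end{rem}

\section{An inequality with a single constraint}\label{single}

Strong subadditivity and weak monotonicity define a polyhedral cone of candidate entropy vectors for four systems. Up to symmetry, all but two of its extreme rays contain entropy vectors of states. The two exceptions are the following~\cite{LW}.
\[
{\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccc}
&A&B&C&D&AB&AC&AD&BC&BD&CD&ABC&ABD&ACD&BCD&ABCD\\\hline
\mathrm{I}&3&3&2&2&4&3&3&3&3&4&4&4&3&3&2\\
\mathrm{II}&3&3&3&3&4&4&4&4&4&6&5&5&5&5&2
\end{array}}
\]
Both have $I(C:D)=I(C:D|A)=0$, $\Ing=-2$ and $S(A|B)=1$. In particular, Theorem~\ref{five}(a) does not follow from strong subadditivity and weak monotonicity for four systems. The decomposition of Section~\ref{split} excludes both rays even without the hypothesis $C\ci D$.

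\begin{prop}\label{oneconstraint}
Every quantum state with $I(C:D|A)=0$ satisfies $\Ing+S(A|B)\ge0$.
\end{prop}

\begin{proof}
For $X=C,D$ we have $I(A:B|X)=I(A:B)+I(B:X|A)-I(B:X)$. By~\eqref{m1}, the claim is equivalent to
\begin{equation}\label{target}
\sum_{X=C,D}\big[I(B:X)-I(B:X|A)\big]\le S(A)+I(C:D).
\end{equation}
Identify $A$ with $JLM=JJ'LR$ as in Section~\ref{split}. By~\eqref{splitci},
\[
I(B:C|JL)\le I(BM:C|JL)=I(M:C|JL)+I(B:C|A)=I(B:C|A).
\]
By the chain rule, $I(B:C|J)-I(B:C|JL)$ is at most $I(L:B|J)$ and at most $I(L:C|J)$. The register $J$ is classical in the marginal on $JLBC$. Weak monotonicity, applied for each value of $J$, shows that these two bounds sum to at most $2S(L|J)$. Since also $I(B:C)\le I(J:C)+I(B:C|J)$, we obtain
\[
I(B:C)-I(B:C|A)\le I(J:C)+S(L|J).
\]
The form~\eqref{splitstate} is symmetric under $(C,L)\leftrightarrow(D,R)$, so likewise
\[
I(B:D)-I(B:D|A)\le I(J:D)+S(R|J).
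\]
Finally, $I(J:C)+I(J:D)-I(C:D)\le I(J:CD)\le S(J)$, and~\eqref{splitstate} gives $S(A)=S(J)+S(L|J)+S(R|J)$. Adding the last two displays proves~\eqref{target}.
\end{proof}

\begin{cor}
Neither \textup{I} nor \textup{II} lies in the closed convex cone generated by the entropy vectors of states with $I(C:D|A)=0$.
\end{cor}

\begin{proof}
The linear functional $\Ing+S(A|B)$ is nonnegative on that cone and equals $-1$ on both vectors.
\end{proof}

\section{Open problems}\label{open}

The following questions are not settled by our methods.

\smallskip
Entropy inequalities:
\begin{enumerate}[label=\arabic*.]
\item Is there a constant $\kappa$ such that $\Ing+S(A|B)+\kappa\,I(C:D|A)\ge0$ for all states? A positive answer would settle Pippenger's question for four parties. Our proof of Proposition~\ref{oneconstraint} needs the exact decomposition of Proposition~\ref{hjpw}.
\item Does every balanced inequality for four random variables hold for the von Neumann entropy? By Theorem~\ref{main}, a counterexample could not be recognized from its conditional independences alone.
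\end{enumerate}

Conditional independence:
\begin{enumerate}[label=\arabic*.,resume]
\item Which patterns occur if one also records the instances of weak monotonicity that hold with equality? These are the conditional independence structures of pure states of five systems.
\item If $\rho_{ABCD}$ has full rank, can the distribution in Theorem~\ref{main} be chosen strictly positive?
\end{enumerate}

\end{document}
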